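\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\Lam{\mathcal{L}}
\def\OPT{\mathrm{opt}}
\newcommand{\Solve}{\mathrm{Solve}}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\dft}{\mathrm{def}}
\newcommand{\sol}{\mathrm{sol}}

\title{A Quasi-Polynomial-Time $(2+\varepsilon)$-Approximation for\\ Generalized Point-to-Point Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized point-to-point connection problem, vertices carry positive or negative charges, and we seek a cheapest forest in which no component has negative charge.
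The problem contains rooted $k$-MST and the classical point-to-point connection problem, and the best known ratio for each of these is $2$.
For the general problem, a constant ratio was found only recently, and it is $8+\varepsilon$.
We close this gap in quasi-polynomial time: for every fixed $\varepsilon>0$, we give a deterministic $(2+\varepsilon)$-approximation with running time $n^{O(\log^4 n)}$ times a polynomial in the input size.
The charges may be given in binary, and the number of demand vertices and of optimal components is unrestricted.
The result remains true when the forest must also cover an arbitrary proper family.
Our algorithm puts a price on supply and grows moats whose budgets are computed by recursive calls.
It does not commit to any local solution while the moats grow, which makes the recursion almost lossless.
As applications, we obtain the same ratio for the tour version of the problem and for facility location with hard capacities and tree connections.
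\end{abstract}

\section{Introduction}\label{sec:introduction}
Suppose that a network must bring enough supply to each of many demand locations, and that a link can carry any amount once it is built.
If there is a single demand location, the difficulty is to choose the supplies.
If total supply equals total demand, all supplies are used, and the difficulty is to group the locations.
Primal-dual methods solve each of these two cases within a factor of about $2$~\citep{GW95,Garg05,FSS25}.

The general case has both difficulties at once, and they interact.
A cheap way to serve one location may consume the supply that another location needs.
\citet{ZX26} recently showed that this interaction costs at most a constant factor.
We show that, with quasi-polynomial time, it costs only a factor of $1+\varepsilon$.

\subsection{Covering with Charges}\label{sec:intro-definitions}
Let $G=(V,E)$ be an undirected graph on $n$ vertices with nonnegative edge costs $c$.
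Every vertex $v$ has an integer charge $\phi(v)$, and we write $\phi(S)=\sum_{v\in S}\phi(v)$.
The \emph{generalized point-to-point connection problem} (GP2P) asks for a cheapest $F\subseteq E$ such that every component $S$ of $(V,F)$ has $\phi(S)\geq0$.

This is a set-family covering problem.
An edge set \emph{covers} a family $\F\subseteq2^V$ if each member of $\F$ contains exactly one endpoint of some chosen edge.
A family is \emph{disjointness-compliable} if it does not contain $\emptyset$ and the union of two disjoint nonmembers is a nonmember.
It is \emph{proper} if it is also closed under complementation.
We study families of the form
\begin{equation}\label{eq:family}
\F=\F_0\cup\{S\subseteq V:\phi(S)<0\},
\end{equation}
where $\F_0$ is proper and has a polynomial-time membership test.
These families are disjointness-compliable.
The choice $\F_0=\emptyset$ gives the GP2P, and the choice $\phi=0$ gives the constrained forest problems of \citet{GW95}.

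\subsection{Applications and Related Work}\label{sec:related}

\paragraph{Proper Families.}
\citet{GW95} gave a $2$-approximation for every proper family.
This includes Steiner forest and the nonfixed point-to-point connection problem of \citet{LMS92}, and more generally the GP2P with $\phi(V)=0$.
For Steiner forest, ratios slightly below $2$ are now known~\citep{AGHJM25,GT26}.

\paragraph{$k$-MST and Quota Tree.}
The GP2P with one negative vertex is the rooted quota-tree problem, which contains $k$-MST.
The standard approach moves the quota into the objective with a Lagrange multiplier and combines two prize-collecting solutions~\citep{Garg96,CRW04}.
It gives the ratios $2+\varepsilon$~\citep{AK06} and $2$~\citep{Garg05} for $k$-MST, and $2+\varepsilon$ for binary prizes~\citep{FSS25}.

\paragraph{GP2P.}
Logarithmic ratios were obtained by \citet{EKS05}, \citet{HKKN16}, \citet{FSS25}, and \citet{NV25}.
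\citet{ZX26} obtained the first constant, $8+\varepsilon$, in polynomial time.
Their framework turns an $\alpha$-approximation for a local problem into a ratio close to $(\sqrt2+\sqrt\alpha)^2$ for any disjointness-compliable family.
For the GP2P, the local problem is quota tree.

Smaller ratios have required restrictions on the instance.
\citet{FSS25} achieve $2+\varepsilon$ for a fixed number of negative vertices.
\citet{NV25} achieve $2+\varepsilon$ in time exponential in the number $p$ of optimal components that contain a negative vertex, and $4+\varepsilon$ in polynomial time when $p=O(\log n)$.
For unrestricted instances, we know of no earlier ratio below $8$, even in quasi-polynomial time.

\subsection{Our Results}\label{sec:results}
We give a deterministic quasi-polynomial-time $(2+\varepsilon)$-approximation for covering every family of the form~\eqref{eq:family} (Theorem~\ref{thm:main}).
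In particular, the GP2P has this ratio (Corollary~\ref{cor:gp2p}).
A constant ratio below $2$ would improve the best known ratios for both $k$-MST and nonfixed point-to-point connection.
Our result also shows that approximating the GP2P within a constant greater than $2$ is not NP-hard, unless NP has quasi-polynomial-time algorithms.

The guarantee we prove is somewhat stronger.
Our forest costs at most $1+\varepsilon$ times as much as the cheapest feasible collection of \emph{tours}.
Hence, the tour version also has ratio $2+\varepsilon$ (Corollary~\ref{cor:tours}).
A further application is facility location with hard capacities and tree connections (Corollary~\ref{cor:facility}).

We do not obtain polynomial running time.
Whether the GP2P has a polynomial-time $(2+\varepsilon)$-approximation remains open.

\subsection{Overview of Our Approach}\label{sec:overview}
The algorithm of \citet{ZX26} repairs one deficient region at a time and keeps every repair.
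A later repair may then have to pay again to reach supply that an earlier one has taken.
We keep all repairs tentative.

We fix a price $\lambda$ for supply and run the moat-growing process of \citet{GW95}.
A moat $X$ stops when the dual values inside it reach $\lambda\phi(X)+a(X)$, where $a(X)$ is proportional to the cost of a recursive solution for $X$ alone.
At the end, a stopped moat is either pruned, and then uses its recursive solution, or joins the main tree and gives up that solution.
In both cases, its dual values are charged only once.
To bound the dual values, we use a dichotomy that also appears in the deletion argument of \citet{ZX26}.
If the optimum crosses a moat, the crossing edges pay for it.
Otherwise, the optimum solves the moat on its own, and $a(X)$ is a lower bound on the cost of doing so.

It remains to make the charge of the main tree nonnegative.
Here there are two obstacles.
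First, the recursive values $a(X)$ have no monotonicity or continuity, so two arbitrarily close prices can produce unrelated solutions.
We apply parametric search~\citep{Meg79} repeatedly, first to the price and then to the times of individual merges.
This yields two runs that have the same dual values and differ in one edge or one stopped moat.
\citet{Garg05} uses a related search over tie-breaking rules for $k$-MST.

Second, a stopped moat can be large, and we may need only a part of its supply.
We therefore partition the vertices into cells of small diameter and guess the polylogarithmically many optimal edges between cells, in the spirit of the portals of \citet{Aro98}.
Every stopped moat then lies in one cell and has a cheap recursive solution.
This allows us to collect any fraction of its supply at nearly proportional cost.

Section~\ref{sec:preliminaries} fixes notation and states the main theorem.
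Section~\ref{sec:analysis} gives the algorithm and its analysis, and Section~\ref{sec:applications} derives the applications.

\section{Preliminaries}\label{sec:preliminaries}
All costs are rational.
We write $c(F)$ for the cost of a set or multiset $F$ of edges, $F[X]$ for its edges with both endpoints in $X$, and $\OPT$ for the minimum cost of covering $\F$.

\subsection{Feasible Sets and Tour Covers}\label{sec:feasible}
A set is \emph{feasible} if it is not in $\F$.
An edge set covers $\F$ if and only if all its components are feasible~\citep[Lemma~1]{ZX26}.
Disjoint unions of feasible sets are feasible, so adding edges to a cover gives a cover.
We may therefore treat the components of $G$ separately and pass to shortest-path distances.
From now on, $G$ is complete, $c$ satisfies the triangle inequality, and $V$ is feasible.

Since $\F_0$ is proper, $Y\setminus Z\notin\F_0$ whenever $Z\subseteq Y$ and $Y,Z\notin\F_0$.
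Indeed, the complement of $Y\setminus Z$ is the disjoint union of $V\setminus Y$ and $Z$.
Thus, after removing disjoint feasible sets from a feasible set, the remainder is feasible exactly when its charge is nonnegative.

Let $S$ be feasible.
A \emph{solution for $S$} is a set $F$ of edges inside $S$ such that all components of $(S,F)$ are feasible.
A \emph{tour cover of $S$} consists of a partition of $S$ into feasible sets and a closed tour through the vertices of each part.
A tour on one vertex has no edge, and a tour on two vertices uses its edge twice.
We identify a tour cover with its multiset of edges and let $\tau(S)$ be the minimum cost of a tour cover of $S$.
Doubling and shortcutting an optimal forest gives $\tau(V)\leq2\,\OPT$.

A tour cover \emph{crosses} $X$ if one of its edges has exactly one endpoint in $X$.
It then has at least two such edges.
A set that it does not cross is a union of its parts and is therefore feasible.

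\subsection{Low-Diameter Partitions}\label{sec:partitions}
We use the following known result.

\begin{lemma}[\citealp{FRT04,CCGGP98}]\label{lem:partition}
There is a constant $\kappa$ with the following property.
Given a metric $c$ on at most $n$ points and $D>0$, one can compute in deterministic polynomial time a distribution over polynomially many partitions into sets of diameter at most $D$.
Any two points $u,v$ are separated with probability at most $\kappa\,c(uv)\log n/D$.
\end{lemma}

The cited papers construct such a distribution over dominating ultrametrics with expected stretch $O(\log n)$.
The partitions consist of the balls of radius $D$ in these ultrametrics.

\subsection{The Main Theorem}\label{sec:main-theorem}

\begin{theorem}\label{thm:main}
Let $\F$ be of the form~\eqref{eq:family} and let $0<\varepsilon\leq1$.
A cover of $\F$ of cost at most
\[
(1+\varepsilon)\,\tau(V)\leq(2+2\varepsilon)\,\OPT
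\]
can be computed deterministically in time $n^{O(\varepsilon^{-2}\log^4(n/\varepsilon))}$ times a polynomial in the input size.
\end{theorem}

\section{The Recursive Algorithm}\label{sec:analysis}
Until Section~\ref{sec:completion}, we assume that distinct vertices are at distance at least $1$.
Set
\[
L=\lceil\log_2(4n^2/\varepsilon)\rceil,\qquad
\gamma=\frac{\varepsilon}{160L},\qquad
\alpha_k=(1+40\gamma)^k .
\]
For $0\leq k\leq L$, we have $\alpha_k\leq e^{\varepsilon/4}\leq1+\varepsilon/3$.
We construct procedures $\Solve_k$ with the following guarantee.

\begin{lemma}\label{lem:recursion}
Let $0\leq k\leq L$ and let $S$ be feasible.
Then $\Solve_k(S)$ returns a solution for $S$.
If $\tau(S)\leq2^k$, this solution costs at most $\alpha_k\tau(S)$.
\end{lemma}

The procedure $\Solve_0(S)$ returns the empty set if this is a solution, and a spanning tree of $S$ otherwise.
This proves the lemma for $k=0$, because a tour with an edge costs at least $2$.
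Now fix $k\geq1$, assume the lemma for $k-1$, and put
\[
\alpha=\alpha_{k-1},\qquad U=2^k,\qquad \Lambda=\gamma U,\qquad D=\gamma\Lambda,\qquad m=\lceil\kappa\gamma^{-2}\log n\rceil .
\]
We will use $1\leq\alpha\leq2$ and $\gamma\leq1/2$.
Algorithm~\ref{alg:solve} describes $\Solve_k$.
Most of this section concerns its subroutine $\Core$.

\begin{algorithm}[!t]
\small
\caption{The procedure $\Solve_k$}
\label{alg:solve}
\textbf{Input:} A feasible set $S$.\\
\textbf{Output:} A solution for $S$.
\begin{algorithmic}[1]
\State Compute $\Solve_{k-1}(S)$.
\For{each partition of $S$ from Lemma~\ref{lem:partition} and each set $P$ of at most $m$ edges between its cells}
\State Let $H$ consist of $P$ and all edges inside cells, and compute $\Split(S,m)$.
\EndFor
\State \Return the cheapest of these solutions.
\Statex
\Procedure{$\Split$}{$Y,j$}
\State If some component of $H[Y]$ is not feasible, \Return a spanning tree of $Y$.
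\For{each component $Y'$ of $H[Y]$}
\State Take $\Solve_{k-1}(Y')$ and $\Core(Y')$ as candidates. Let $\Lam$ be the family returned by $\Core(Y')$.
\If{$j>0$}
\For{each $X\in\Lam$ such that $X$ and $Y'\setminus X$ are feasible, and each $X'\in\{X,Y'\setminus X\}$}
\State Add the candidate $\Split(X',j-1)\cup\Solve_{k-1}(Y'\setminus X')$.
\EndFor
\EndIf
\EndFor
\State \Return the union, over all $Y'$, of the cheapest candidate for $Y'$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Cells and Terminals}\label{sec:cells}
Fix a partition of $S$ into \emph{cells} of diameter at most $D$ and a set $P$ of edges between different cells.
Let $H$ be the graph formed by $P$ and all edges inside cells.
The input of $\Core$ is a feasible set $Y\subseteq S$ such that $H[Y]$ is connected.

The \emph{terminals} of $Y$ are the endpoints of the edges in $P[Y]$.
If $P[Y]$ is empty, then $Y$ lies in one cell, and we choose any one vertex of $Y$ as the only terminal.
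In either case, every vertex of $Y$ has a terminal in its cell.
Moreover, a connected subset of $H[Y]$ without terminals lies in one cell.
A set is \emph{splitting} if it contains some but not all terminals.

\begin{lemma}\label{lem:core}
In polynomial time and with $n^{O(1)}$ calls to $\Solve_{k-1}$, the procedure $\Core(Y)$ returns a solution for $Y$ and a laminar family $\Lam$ of subsets of $Y$.
Suppose that a tour cover $C$ of $Y$ uses only edges of $H$, costs at most $U$, and crosses every splitting member of $\Lam$.
Then the returned solution costs at most $(1+\gamma)\alpha\,c(C)+19\Lambda$.
\end{lemma}

We prove this lemma in Sections~\ref{sec:runs}--\ref{sec:interpolation}.
For a feasible set $X\subseteq Y$ without terminals, let $J_X=\Solve_{k-1}(X)$, and define
\[
a(X)=\frac{c(J_X)}{2\alpha}\qquad\text{if } c(J_X)\leq\alpha\Lambda .
\]
In all other cases, including all sets that contain a terminal, let $a(X)=\infty$.
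These values are computed only when needed.
Since $\Lambda\leq U/2$, the induction hypothesis gives the following for every feasible set $X$ without terminals:
\begin{equation}\label{eq:oracle}
\tau(X)\leq\Lambda\quad\Longrightarrow\quad 2a(X)\leq\tau(X).
\end{equation}

\subsection{Runs at a Fixed Price}\label{sec:runs}
Fix a \emph{price} $\lambda\geq0$.
The \emph{budget} of $X\subseteq Y$ is $b(X)=\lambda\phi(X)+a(X)$.
We maintain values $y_X\geq0$, a forest $T\subseteq H[Y]$, and a family $\D$ of \emph{certified} sets.
Initially, $y=0$, and $T$ and $\D$ are empty.
The \emph{moats} are the vertex sets of the components of $(Y,T)$.

Write $y[X]=\sum_{X'\subseteq X}y_{X'}$.
The \emph{load} of an edge is the sum of $y_X$ over the sets $X$ containing exactly one of its endpoints.
An edge of $H[Y]$ is \emph{tight} if its load equals its cost.
There are three operations.
\begin{itemize}
\item \emph{Merge:} add to $T$ a tight edge that joins two moats.
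\item \emph{Certify:} add to $\D$ a moat $X\notin\D$ with $y[X]\geq b(X)$.
\item \emph{Grow by $\delta>0$:} increase $y_X$ by $\delta$ for every moat $X\notin\D$.
This is allowed if, afterwards, each of these moats has $y[X]\leq b(X)$ and no edge of $H[Y]$ has load above its cost.
\end{itemize}
Growing by $0$ means doing nothing.
A \emph{run} is a sequence of allowed operations.
It is \emph{complete}, and ends, when $T$ spans $Y$.
Merges and certifications are \emph{events}.
The moats of a run form a laminar family, so a run has at most $3n$ events.
Every certified set is feasible, contains no terminal, lies in one cell, and induces a subtree of $T$.

The \emph{time} is the total amount of growth so far.
A moat with a terminal is never certified, so it takes part in every growth operation.
If a vertex $v$ lies in a moat without terminals, the edge from $v$ to a terminal in its cell has load at least the current time.
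Therefore,
\begin{equation}\label{eq:time}
\text{the time is at most $D$ as long as some moat contains no terminal.}
\end{equation}

A run need not perform an event as soon as it becomes possible.
In particular, it may postpone the merge of two certified moats.
This freedom will be needed in Section~\ref{sec:search}.
The \emph{default completion} $\dft(\pi)$ of a run $\pi$ repeats the following step.
If a merge is possible, it merges along the first available edge in a fixed order of the edges.
Otherwise, if a certification is possible, it performs one, again in a fixed order.
Otherwise, it grows by the largest allowed amount, after which an event is possible.
Since $H[Y]$ is connected, $\dft(\pi)$ is complete.

\subsection{Bounding the Dual Value}\label{sec:dual}
The \emph{value} of a complete run is
\[
\Gamma=2\bigl(y[Y]-\lambda\phi(Y)\bigr).
\]

\begin{lemma}\label{lem:dual}
Let $C$ be a tour cover of $Y$ in $H$ with $c(C)\leq U$.
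If $C$ crosses every splitting set $X$ with $y_X>0$, then $\Gamma\leq c(C)+3\Lambda$.
\end{lemma}
\begin{proof}
Consider only sets with $y_X>0$.
Call such a set \emph{light} if it has no terminal, is not crossed by $C$, and satisfies $c(C[X])\leq\Lambda$.
Let $X_1,\dots,X_r$ be the maximal light sets.
They are disjoint.
The value $y[X_i]$ does not change after $X_i$ grows for the last time, so $y[X_i]\leq b(X_i)$.
By \eqref{eq:oracle},
\[
2y[X_i]\leq2\lambda\phi(X_i)+c(C[X_i]).
\]
The remainder $Y\setminus\bigcup_iX_i$ is not crossed by $C$ and is therefore feasible.
Hence, $\sum_i\phi(X_i)\leq\phi(Y)$.

Every set not contained in any $X_i$ is of one of three types.

First, it may be crossed by $C$.
Then at least two edges of $C$ leave it.
By laminarity, none of them lies inside an $X_i$.
Since loads do not exceed costs, twice the total $y$-value of these sets is at most $c(C)-\sum_ic(C[X_i])$.

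Second, it may contain all terminals.
Such a moat grows only while another moat exists, and that moat has no terminal.
By \eqref{eq:time}, these sets have total $y$-value at most $D$.

Third, it may be an uncrossed set without terminals and with $c(C[X])>\Lambda$.
At most $U/\Lambda$ such moats exist at any time.
By \eqref{eq:time}, their total $y$-value is at most $DU/\Lambda=\Lambda$.

Summing gives $2y[Y]\leq2\lambda\phi(Y)+c(C)+2D+2\Lambda$, and $2D\leq\Lambda$.
\end{proof}

\subsection{Pruning}\label{sec:pruning}
Fix a complete run.
A set $W\subseteq Y$ is \emph{closed} if it contains all terminals, $T[W]$ connects $W$, and $Y\setminus W$ is a union of certified sets.
The maximal certified sets disjoint from $W$ are the \emph{pruned sets} of $W$.
They partition $Y\setminus W$.
Define
\[
\sol(W)=T[W]\cup\bigcup_{Z\text{ pruned}}J_Z .
\]
By Section~\ref{sec:feasible}, $\sol(W)$ is a solution for $Y$ if and only if $\phi(W)\geq0$.

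The set $Y$ is closed, and an intersection of closed sets is closed.
For $Q\subseteq Y$, let $W(Q)$ be the smallest closed set containing $Q$.
To compute it, start with the subtree spanning $Q$ and the terminals.
While some outside vertex lies in no certified set disjoint from the current subtree, add this vertex and its connecting path.

\begin{lemma}\label{lem:pruning}
For $W=W(Q)$, we have $c(\sol(W))\leq\alpha\bigl(\Gamma+2\lambda\phi(W)\bigr)+|Q|D$.
\end{lemma}
\begin{proof}
Suppose that a certified set $Z$ avoids $Q$ and exactly one edge of $T[W]$ leaves $Z$.
Then $W\setminus Z$ is closed and contains $Q$, contrary to minimality.
So no such set exists.

We now use the degree argument of \citet{GW95}.
Consider a growth operation, and contract in $T[W]$ the moats that meet $W$.
The result is a tree.
Each certified moat in this tree has degree at least $1$, and at most $|Q|$ of them have degree exactly $1$.
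The degrees of the growing moats thus sum to at most twice their number plus $|Q|$.
By \eqref{eq:time}, the term $|Q|$ is needed only up to time $D$.
All edges of $T$ are tight, so
\[
c(T[W])\leq2\sum_{X:\,X\cap W\neq\emptyset}y_X+|Q|D
\leq2\alpha\Bigl(y[Y]-\sum_{Z\text{ pruned}}y[Z]\Bigr)+|Q|D .
\]
Every pruned set satisfies $c(J_Z)=2\alpha\,a(Z)\leq2\alpha\bigl(y[Z]-\lambda\phi(Z)\bigr)$.
Adding these inequalities and using $\sum_Z\phi(Z)=\phi(Y)-\phi(W)$ proves the lemma.
\end{proof}

The \emph{sign} of a complete run is positive if $\phi(W(\emptyset))\geq0$, and negative otherwise.
It depends only on $T$ and $\D$.

\subsection{Finding Two Neighboring Runs}\label{sec:search}
Two complete runs are \emph{neighbors} if they have the same price and the same values $y$, and one of the following holds:
\begin{itemize}
\item their trees are equal and their certified families differ by one set;
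\item their certified families are equal and their trees differ by exchanging one edge.
\end{itemize}
Our goal is a pair of neighbors with opposite signs.
The tool is the parametric search of \citet{Meg79}.

\begin{lemma}\label{lem:parametric}
For $s\in[s_0,s_1]$, let $\pi(s)$ be runs with a common sequence of events, whose prices and growth amounts are affine functions of $s$.
Suppose that $\dft(\pi(s_0))$ and $\dft(\pi(s_1))$ have opposite signs.
With $n^{O(1)}$ default completions, we can find $s^*\in[s_0,s_1]$ and a complete run $\rho$ that extends $\pi(s^*)$ and whose sign differs from that of $\dft(\pi(s^*))$.
If, for every $s$, the default completion continues $\pi(s)$ with a merge, then $\rho$ continues $\pi(s^*)$ with a merge.
\end{lemma}
\begin{proof}
We simulate $\dft(\pi(s))$ for all $s$ in an open interval.
We maintain that the default completions at the two endpoints have opposite signs.
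As long as the events do not depend on $s$, all loads, budgets, and growth amounts are affine in $s$.
Each decision is therefore a comparison of two affine functions.
If its outcome changes at a point $s'$ inside the interval, we compute $\dft(\pi(s'))$ and keep the subinterval whose endpoints still have opposite signs.

At the end, the events of $\dft(\pi(s))$ are the same throughout the open interval, and so is its sign.
This sign differs from the sign at one of the endpoints, which we call $s^*$.
Let $\rho$ have the same events, with the limiting price and growth amounts as $s\to s^*$.
The conditions on the operations are equalities and weak inequalities, so they hold in the limit.
Thus, $\rho$ is a complete run with the required properties.
\end{proof}

\begin{lemma}\label{lem:neighbors}
If the default completion of the empty run at price $0$ is negative, then we can find two neighbors with opposite signs in polynomial time and with $n^{O(1)}$ calls to $\Solve_{k-1}$.
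\end{lemma}
\begin{proof}
By \eqref{eq:time}, every certified set $Z$ satisfies $\lambda\phi(Z)\leq y[Z]\leq nD$.
For $\lambda=nD+1$, this forces $\phi(Z)=0$, because $\phi(Z)$ is a nonnegative integer.
Hence, $\phi(W(\emptyset))=\phi(Y)\geq0$ at this price.
We apply Lemma~\ref{lem:parametric} to the empty run, with the price as the parameter.
The resulting price stays fixed from now on.

We maintain a run $\pi$ and a complete run $\rho$ that extends $\pi$, such that $\rho$ and $\dft(\pi)$ have opposite signs.
Initially, $\pi$ is empty.
Each round either finds the required neighbors or adds an event to $\pi$, so there are at most $3n$ rounds.

The run $\pi$ is not complete, since otherwise $\rho=\dft(\pi)$.
After $\pi$, the run $\rho$ grows by some amount $\delta\geq0$ and then performs an event.
For $s\in[0,\delta]$, let $\pi(s)$ be $\pi$ followed by growth by $s$.
We first arrange that $\rho$ performs an event immediately after $\pi$.

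If $\dft(\pi(\delta))$ and $\dft(\pi)$ have the same sign, we replace $\pi$ by $\pi(\delta)$.
Suppose that their signs differ, so $\delta>0$.
Some event is possible directly after $\pi$, since otherwise $\dft(\pi)$ would itself begin by growing by $\delta$.
A possible certification, or a tight edge leaving an uncertified moat, would forbid any growth.
The possible event is therefore a merge of two certified moats, and it remains possible after $\pi(s)$ for every $s$.
We apply Lemma~\ref{lem:parametric} and replace $\pi$ and $\rho$ by $\pi(s^*)$ and the resulting complete run.

Now $\rho$ continues $\pi$ with an event.
Let $\pi'$ be $\pi$ followed by this event.
If $\dft(\pi')$ and $\dft(\pi)$ have the same sign, we start the next round with $\pi'$ and $\rho$.
Otherwise, we claim that $\dft(\pi')$ and $\dft(\pi)$ are neighbors.

Both completions begin by performing merges until none is possible.
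They then have the same moats and the same values $y$, and from the next growth operation onward they proceed identically.
If the extra event is a certification, their trees are equal and their certified families differ at most in that set.
If it is a merge along $e$, their certified families are equal.
In this case, one completion runs Kruskal's algorithm on the tight edges between moats, and the other does the same with $e$ moved to the front of the order.
The two results differ by at most one exchange.
Since the signs differ, the runs are neighbors.

Finally, each affine function in a parametric search is obtained from the current data in $O(n)$ steps, each consisting of additions, subtractions, and at most one division by $2$.
Taking a root of such a function adds polynomially many bits to the common denominator of the data.
There are $O(n)$ searches, so all numbers have polynomial length.
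\end{proof}

\subsection{Interpolating Between Neighbors}\label{sec:interpolation}
Fix two neighbors with opposite signs.
They have the same value $\Gamma$.
Call a closed set \emph{admissible} if it equals $W(Q)$ in one of the two runs for some $Q$ with $|Q|\leq4$.
Every admissible set $W$, together with its run, satisfies
\begin{equation}\label{eq:admissible}
c(\sol(W))\leq\alpha\bigl(\Gamma+2\lambda\phi(W)\bigr)+4D .
\end{equation}
Two admissible sets $W\subsetneq W'$ form a \emph{step at $Z$} if they use the same tree $T$, the set $Z$ is a pruned set of $W$, $W'\subseteq W\cup Z$, and all other pruned sets of $W$ are pruned sets of $W'$.

\begin{lemma}\label{lem:step}
We can find a step $W\subsetneq W'$ in which exactly one of $\phi(W)$ and $\phi(W')$ is negative.
\end{lemma}
\begin{proof}
We link the sets $W(\emptyset)$ of the two runs by a sequence of admissible sets in which consecutive sets are equal or form a step, in either direction.
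The lemma then follows because the runs have opposite signs.

First consider one run, a set $Q$ with $|Q|\leq3$, and a vertex $v\notin W(Q)$.
Let $Z_1,\dots,Z_r$ be the pruned sets of $W(Q)$ met by the path in $T$ from $W(Q)$ to $v$, in order.
Each of them induces a subtree and thus meets the path in a subpath.
Let $v_i$ be the last vertex of the path in $Z_i$.
Put $W_0=W(Q)$ and $W_i=W(Q\cup\{v_i\})$.
We show by induction that
\[
W_{i-1}\subseteq W_i\subseteq W_{i-1}\cup Z_i .
\]
The first inclusion holds because $W_i$ contains the path up to $v_i$.
By induction, $W_{i-1}\subseteq W_0\cup Z_1\cup\dots\cup Z_{i-1}$, so $Z_i$ is a pruned set of $W_{i-1}$.
Since $Z_i$ is adjacent to $W_{i-1}$ in $T$, their union is closed, which gives the second inclusion.
Thus, steps link $W(Q)$ to $W(Q\cup\{v\})$.

Suppose that the two trees differ by exchanging $e$ for $e'$, and let $Q$ consist of the endpoints of $e$ and $e'$.
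A set containing $Q$ is connected in one tree if and only if it is connected in the other.
Hence, $W(Q)$ is the same set in both runs.
In each run, we link it to $W(\emptyset)$ by treating the vertices of $Q$ one at a time.

Suppose instead that the first run certifies one additional set $Z$.
Write $W^1(\cdot)$ and $W^2(\cdot)$ for the smallest closed sets in the two runs.
Every set that is closed in the second run is closed in the first.
If $Z$ were not a pruned set of $W^1(\emptyset)$, then $W^1(\emptyset)$ would also be closed in the second run, and the signs would agree.
So $Z$ is a pruned set of $W^1(\emptyset)$.
Let $u$ be the vertex preceding $Z$ on the path from $W^1(\emptyset)$ to $Z$.
By the argument above, $Z$ is also a pruned set of $W^1(\{u\})$.
The set $W^1(\{u\})\cup Z$ is closed in the second run, and therefore
\[
W^1(\{u\})\subseteq W^2(\{u\})\subseteq W^1(\{u\})\cup Z .
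\]
These two sets are equal or form a step at $Z$.
We link each of them to $W(\emptyset)$ in its own run.
\end{proof}

The next lemma uses both the small diameter of $Z$ and the small cost of $J_Z$.

\begin{lemma}\label{lem:harvest}
From the step in Lemma~\ref{lem:step}, we can compute a solution for $Y$ of cost at most $(1+\gamma)\alpha\max\{\Gamma,0\}+10\Lambda$.
\end{lemma}
\begin{proof}
Let the step be at $Z$, and let $J$ be the set of edges of $\sol(W')$ inside $Z$.
Then $\sol(W')$ is obtained from $\sol(W)$ by removing $J_Z$ and adding $J$ and one edge between $W$ and $Z$.
Recall that $c(J_Z)\leq\alpha\Lambda\leq2\Lambda$.

If $\phi(W')<0\leq\phi(W)$, we return $\sol(W)$.
Applying \eqref{eq:admissible} to $W'$ bounds its cost by $\alpha\Gamma+4D+2\Lambda$.

Now suppose that $\phi(W)<0\leq\phi(W')$.
Put $q=\phi(W'\cap Z)>0$ and $\beta=-\phi(W)/q\in(0,1]$, so that $(1-\beta)\phi(W)+\beta\phi(W')=0$.
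By \eqref{eq:admissible},
\begin{align}
c(\sol(W))+\beta\,c(J)
&\leq(1-\beta)\,c(\sol(W))+\beta\bigl(c(\sol(W'))+c(J_Z)\bigr)\notag\\
&\leq\alpha\Gamma+4D+2\Lambda.\label{eq:mixture}
\end{align}
We keep all of $\sol(W)$, including $J_Z$, and attach a further charge of at least $\beta q$ to $W$.

Let $K$ be the component of $(Z,J\cup J_Z)$ that contains $W'\cap Z$.
It is a union of components of $(Z,J)$.
One of these is $W'\cap Z$, and the others are feasible, so $\phi(K)\geq q$.
The set $K$ is also a union of components of $(Z,J_Z)$.
We contract each of them to a node, which has nonnegative charge, and take a spanning tree of these nodes using edges of $J$.
All its edges cost at most $D\leq\Lambda$, because $Z$ lies in one cell.

We split this tree into edge-disjoint subtrees of cost less than $2\Lambda$, all but at most one of which cost at least $\Lambda$.
To do so, root the tree and take a deepest node whose subtree costs at least $\Lambda$.
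Each branch at this node costs less than $2\Lambda$.
We remove one branch of cost at least $\Lambda$ if there is one, and otherwise a minimal collection of branches of total cost at least $\Lambda$.
We repeat this until the remaining tree costs less than $\Lambda$, and the remaining tree is the last subtree.

Assign each node to one subtree containing it.
Select subtrees in nonincreasing order of assigned charge per unit cost, with a subtree of cost $0$ first, until their assigned charge reaches $\beta q$.
The selected subtrees other than the last have total charge below $\beta\phi(K)$, so they cost at most $\beta\,c(J)$.
The total cost $\ell$ of the selected subtrees is therefore at most $\beta\,c(J)+2\Lambda$, and there are at most $1+\ell/\Lambda$ of them.
We add them to $\sol(W)$ and join each to a terminal in the cell of $Z$ by an edge of cost at most $D$.

The component of $W$ is now the union of $W$ and some components of $(Z,J_Z)$.
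It does not belong to $\F_0$, and its charge is at least $\phi(W)+\beta q=0$.
All other components are feasible as before.
The added cost is at most $(1+\gamma)\ell+D$.
By \eqref{eq:mixture}, the total cost is at most
\[
(1+\gamma)(\alpha\Gamma+4D+4\Lambda)+D\leq(1+\gamma)\alpha\Gamma+10\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
The procedure $\Core$ first computes the default completion of the empty run at price $0$.
If this run is positive, it returns $\sol(W(\emptyset))$, which costs at most $\alpha\Gamma$ by Lemma~\ref{lem:pruning}.
Otherwise, it applies Lemmas~\ref{lem:neighbors}, \ref{lem:step}, and~\ref{lem:harvest}.
In both cases, it returns $\Lam=\{X:y_X>0\}$ for the values $y$ that produced the solution.
Under the hypothesis on $C$, Lemma~\ref{lem:dual} gives $\Gamma\leq c(C)+3\Lambda$.
The bound follows from $(1+\gamma)\alpha\leq3$.
\end{proof}

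\subsection{Splitting the Terminals}\label{sec:splitting}
Lemma~\ref{lem:core} applies only if the comparison tours cross every splitting moat.
If they avoid one, that moat divides the instance into two independent parts, and each part has fewer edges of $P$.

\begin{proof}[Proof of Lemma~\ref{lem:recursion}]
Every candidate in Algorithm~\ref{alg:solve} is a solution for its vertex set, so the output is a solution for $S$.
If $\tau(S)\leq U/2$, the first line of the algorithm gives the cost bound.
Assume that $U/2<\tau(S)\leq U$, and fix an optimal tour cover $C$ of $S$.

By Lemma~\ref{lem:partition}, the expected number of edges of $C$ between different cells is at most $\kappa U\log n/D\leq m$.
Hence, in some iteration, $P$ is exactly the set of these edges.
In this iteration, $C$ uses only edges of $H$.

We claim that if $C$ does not cross $Y$ and $|P[Y]|\leq j$, then
\begin{equation}\label{eq:split}
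c(\Split(Y,j))\leq(1+\gamma)\alpha\,c(C[Y])+19\Lambda .
\end{equation}
The proof is by induction on $j$.
No component $Y'$ of $H[Y]$ is crossed by $C$, so all of them are feasible.
If $c(C[Y'])\leq U/2$, the candidate $\Solve_{k-1}(Y')$ costs at most $\alpha\,c(C[Y'])$.
At most one component has $c(C[Y'])>U/2$.
It suffices to find a candidate for this component of cost at most $(1+\gamma)\alpha\,c(C[Y'])+19\Lambda$.

If $C$ crosses every splitting member of the family $\Lam$ returned by $\Core(Y')$, then Lemma~\ref{lem:core} provides this candidate.
Otherwise, let $X\in\Lam$ be splitting and uncrossed.
Then $Y'$ has at least two terminals, so its terminals are the endpoints of $P[Y']$.
Since $P\subseteq C$, no edge of $P$ leaves $X$.
Both $X$ and $Y'\setminus X$ therefore contain an edge of $P$, so $j>0$ and each of them contains at most $j-1$ such edges.
Both sets are uncrossed and hence feasible.
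Choose $X'\in\{X,Y'\setminus X\}$ with $c(C[Y'\setminus X'])\leq U/2$.
By the two induction hypotheses, the candidate $\Split(X',j-1)\cup\Solve_{k-1}(Y'\setminus X')$ has the required cost.
This proves \eqref{eq:split}.

Since $\Lambda=\gamma U<2\gamma\tau(S)$, inequality \eqref{eq:split} gives
\[
c(\Split(S,m))\leq\bigl((1+\gamma)\alpha+38\gamma\bigr)\tau(S)\leq\alpha_k\tau(S).\qedhere
\]
\end{proof}

\subsection{Scaling and Running Time}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the edges of cost $0$ cover $\F$, we return them.
Otherwise, the largest edge cost $M$ in an optimal tour cover of $V$ is positive.
We try every pairwise distance as $M$ and return the cheapest result.
For the correct choice, $M\leq\tau(V)\leq nM$, because a tour cover has at most $n$ edges.

Put $\xi=\varepsilon M/(3n)$, and define $c'(uv)=\max\{1,\lceil c(uv)/\xi\rceil\}$ for $u\neq v$.
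These costs form a metric, and $c\leq\xi c'\leq c+\xi$.
The optimal tour cover under $c'$ costs at most $\tau(V)/\xi+n\leq4n^2/\varepsilon\leq2^L$.
By Lemma~\ref{lem:recursion}, running $\Solve_L(V)$ with costs $c'$ gives a solution whose original cost is at most
\[
\alpha_L\bigl(\tau(V)+n\xi\bigr)\leq(1+\varepsilon/3)^2\tau(V)\leq(1+\varepsilon)\tau(V).
\]

One call to $\Solve_k$ enumerates $n^{O(m)}$ pairs consisting of a partition and a set $P$.
For each pair, the recursion of $\Split$ has depth at most $m$ and branching $n^{O(1)}$.
By Lemma~\ref{lem:core}, $\Solve_k$ thus makes $n^{O(m)}$ calls to $\Solve_{k-1}$, and its remaining work is $n^{O(m)}$ times a polynomial in the input size.
Each recursive call receives only a vertex set, so the lengths of numbers do not grow with the depth.
The total number of calls is $n^{O(mL)}$, and $mL=O(\varepsilon^{-2}\log^4(n/\varepsilon))$.
\end{proof}

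\section{Applications}\label{sec:applications}
Throughout this section, $\varepsilon>0$ is fixed.
All algorithms are deterministic and run in time $n^{O(\log^4n)}$ times a polynomial in the input size.

\subsection{Generalized Point-to-Point Connection}\label{sec:gp2p}

\begin{corollary}\label{cor:gp2p}
The GP2P with binary charges has a $(2+\varepsilon)$-approximation.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\F_0=\emptyset$ and accuracy $\min\{1,\varepsilon/2\}$.
\end{proof}

Other choices of $\F_0$ add constraints without changing the ratio.
For example, we can also require that prescribed pairs be connected, that every component size be divisible by a given number, or that any number of further commodities be exactly balanced in each component.

\subsection{Tour Covers}\label{sec:tours}
In the tour version, each feasible part is served by a closed route instead of a tree, and the optimum is $\tau(V)$.

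\begin{corollary}\label{cor:tours}
For every family of the form~\eqref{eq:family} in a metric space, the minimum-cost tour cover has a $(2+\varepsilon)$-approximation.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives a cover of cost at most $(1+\varepsilon/2)\tau(V)$.
Double a spanning tree of each component and shortcut it to a tour.
\end{proof}

\subsection{Facility Location with Hard Capacities}\label{sec:facility}
Suppose that clients have integer demands and that each facility $i$ has an integer capacity $u_i$ and an opening cost $f_i$.
We must open facilities and buy edges so that, in every component, the open facilities have enough capacity for the clients.
The objective is the sum of the opening and edge costs.
This is facility location with hard capacities, splittable demands, and cables of unlimited capacity.
\citet{ZX26b} give a constant-factor approximation for the more general problem with capacitated cables.

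\begin{corollary}\label{cor:facility}
Facility location with hard capacities and cables of unlimited capacity has a $(2+\varepsilon)$-approximation.
\end{corollary}
\begin{proof}
Give each original vertex a charge equal to minus its demand.
For each facility $i$, attach to its location a new leaf of charge $u_i$ by an edge of cost $f_i$.
Buying this edge corresponds to opening $i$, and an isolated leaf is feasible.
The resulting GP2P instance has the same solutions and costs, so Corollary~\ref{cor:gp2p} applies.
\end{proof}

\end{document}
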